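\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On loops in surfaces with one marked point]{On loops in cluster algebras from unpunctured surfaces with one marked point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Canakci, Lee and Schiffler that the bangles and the bracelets are bases of the cluster algebra of an unpunctured surface with one marked point, for arbitrary coefficients. One identity between $2\times 2$ matrices shows, in all genera at once, that the holonomy of the surface has its entries in the cluster algebra.
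\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by a recursively defined family of Laurent polynomials, the \emph{cluster variables}. This family is usually infinite, and it can be hard to decide whether a given Laurent polynomial belongs to the algebra.

The question arises naturally for the cluster algebra $\cala$ of a marked surface \cite{GSV,FG,FST,FT}. The cluster variables correspond to arcs, and they can be computed from perfect matchings \cite{MSW} or from products of $2\times2$ matrices \cite{FG,MW}. Both formulas also attach a Laurent polynomial to a closed loop, but neither shows that this polynomial lies in $\cala$.

\subsection{Bases}
Musiker, Schiffler and Williams \cite{MSW2} used arcs and loops to construct the bangle and bracelet bases for unpunctured surfaces with at least two marked points. They needed the second marked point only to show that loops lie in $\cala$. Canakci, Lee and Schiffler \cite{CLS} settled the case of one marked point, which is Theorem~\ref{thm bases} below. They choose special triangulations in genus one, genus two and higher genus, obtain the loop around the boundary from two snake graph computations in each case, and reach the other loops by skein relations. The extension to orbifolds by Canakci and Tumarkin \cite{CT} follows the same plan, and we know of no other proof.

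Our proof needs no special triangulation, no snake graph calculus, and no distinction between genera or between types of loops. We show that the whole holonomy representation of the surface takes values in $\SL_2(\cala)$, so that all loops, being traces, lie in $\cala$. The holonomy of a simple path with both ends on the boundary has three entries which visibly lie in $\cala$. The missing entry is on the diagonal, and its position depends on the order of the two ends. Each handle carries paths $\alpha,\beta$ such that $\alpha\beta$ and $\beta\alpha$ are simple and miss \emph{opposite} entries. The identity
\begin{equation}\label{eq key}
(KN)_{11}=(NK)_{11}+K_{12}N_{21}-N_{12}K_{21},
\end{equation}
valid for all $2\times 2$ matrices over a commutative ring, then supplies the missing entry.

The strategy of placing holonomy entries in the cluster algebra is due to Ishibashi, Oya and Shen \cite{IOS}. They use simple paths between two different boundary segments, and so they also assume two marked points. What we add is the use of the pair $\alpha\beta,\beta\alpha$. In genus one, \eqref{eq key} recovers one of the identities of \cite{CLS}; see Section~\ref{sect example}. Like \cite{CLS}, we take from \cite{MSW2} the facts behind spanning and linear independence, and we work over a ground ring in which the coefficients are invertible. No result of \cite{CLS} is used.

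\subsection{Upper cluster algebras}
The \emph{upper cluster algebra} $\calu\supset\cala$ of \cite{BFZ} consists of the rational functions that are Laurent polynomials in every cluster.

\begin{thm}[\cite{MSW2,CLS}]\label{thm all}
With trivial coefficients, $\cala=\calu$ holds for every unpunctured surface.
\end{thm}

For two or more marked points this is proved in \cite{MSW2}; see also \cite{Mu}. For one marked point it is Theorem~\ref{thm upper}, which \cite{CLS} deduces from the basis theorem and a description of $\calu$ due to Fock and Goncharov \cite{FG}. In Section~\ref{sect upper} we obtain it directly from the holonomy, by an argument of Beyer and Muller \cite{BM}. That section is not needed for the basis theorem.

\section{Main result}

Let $S$ be a compact connected oriented surface of genus $g\ge1$ with one boundary component, which carries the only marked point $p$. Fix any triangulation, and let $B=(b_{ij})$ be its $n\times n$ exchange matrix. Let $\PP$ be any semifield, let $\eta\in\PP^n$, and let $\cala$ be the cluster algebra over $\ZZ\PP$ with initial seed $(\bx,\eta,B)$. The coefficients are \emph{trivial} if $\PP=\{1\}$.

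An \emph{essential loop} is a noncontractible simple closed curve in the interior of $S$. A \emph{bracelet} is a closed curve which runs $k\ge1$ times around an essential loop; in particular, essential loops are bracelets. The matching formulas of \cite{MSW,MSW2} attach to every arc or bracelet $c$ a Laurent polynomial $X_c\in\ZZ[\bx^{\pm1},\by]$, where $\by=(y_1,\dots,y_n)$ are indeterminates. Put
\[
x_c=\frac{X_c(\bx;\eta)}{X_c|_{\PP}(1,\dots,1;\eta)}.
\]
The denominator is evaluated in $\PP$, so it is a unit of $\ZZ\PP$. If $c$ is an arc, then $x_c$ is its cluster variable, by \cite{MSW} and \cite[Theorem 3.7]{FZ4}.

Let $\C_0$ be the set of finite multisets of pairwise noncrossing arcs and essential loops. Let $\C$ be obtained from $\C_0$ by the following change in each multiset: if an essential loop occurs exactly $k$ times, its copies are replaced by its $k$-fold bracelet. Write $X_C=\prod_{c\in C}X_c$ and $x_C=\prod_{c\in C}x_c$, and set
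\[
\B_0=\{x_C\mid C\in\C_0\},\qquad \B=\{x_C\mid C\in\C\}.
\]

\begin{thm}\label{thm bases}
For every choice of $\PP$ and $\eta$, the bangles $\B_0$ and the bracelets $\B$ are $\ZZ\PP$-bases of $\cala$.
\end{thm}

We quote the following facts.

\begin{prop}\label{prop known}
Let $\C'$ be either $\C_0$ or $\C$, and put $\hat y_j=y_j\prod_i x_i^{b_{ij}}$.
\begin{enumerate}
\item[(a)] The matrix $B$ has rank $n$.
\item[(b)] For $C\in\C'$ we have $X_C=\bx^{\bg(C)}F_C(\hat y_1,\dots,\hat y_n)$, where $F_C$ is a polynomial with constant term $1$. The map $\bg\colon\C'\to\ZZ^n$ is injective.
\item[(c)] Every product of the polynomials $X_\gamma$ of arcs $\gamma$ is a $\ZZ[\by^{\pm1}]$-linear combination of the $X_C$ with $C\in\C'$.
\end{enumerate}
\end{prop}

Part (a) is \cite[Theorem 14.3]{FST}, since there is no puncture and no boundary component with an even number of marked points. Parts (b) and (c) are proved in \cite[Sections 5--6]{MSW2} and \cite[Section 4.2]{MSW2}, respectively. The main theorems of that paper assume two marked points, but the assumption enters only in its Section~4.1, where loops are shown to lie in $\cala$. This was pointed out in \cite[Section 2]{CLS}. It is this step that we have to supply, and we do so in two lemmas.

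\begin{lem}\label{lem trivial}
If the coefficients are trivial, then $x_c\in\cala$ for every bracelet $c$.
\end{lem}

\begin{lem}\label{lem coeff}
For arbitrary coefficients, $x_c\in\cala$ for every bracelet $c$.
\end{lem}

Lemma~\ref{lem trivial} is the heart of the matter and is proved in Section~\ref{sect trivial}. Lemma~\ref{lem coeff} is a formal consequence, derived in Section~\ref{sect coeff}.

\begin{proof}[Proof of Theorem \ref{thm bases}]
By Lemma~\ref{lem coeff}, both sets are contained in $\cala$. They span $\cala$ by Proposition~\ref{prop known}(c), evaluated at $\by=\eta$.

For linear independence we use leading terms, as in \cite{FZ4,MSW2}. Write $u\preceq u'$ if $u'-u\in B\,\ZZ_{\ge0}^n$. By (a), this is a partial order on $\ZZ^n$. In a finite sum $\sum_{C\in\C'} a_CX_C(\bx;\eta)$ with $a_C\in\ZZ\PP$ not all zero, choose $C$ with $\bg(C)$ minimal subject to $a_C\neq0$. By (a) and (b), the coefficient of $\bx^{\bg(C)}$ in the sum is $a_C$, so the sum is nonzero.
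\end{proof}

The second result of \cite{CLS} is proved in Section~\ref{sect upper}.

\begin{thm}\label{thm upper}
For the surface $(S,\{p\})$ with trivial coefficients, $\cala=\calu$.
\end{thm}

\section{Proof of Lemma \ref{lem trivial}}\label{sect trivial}

In this section the coefficients are trivial, and $\calf=\mathbb{Q}(x_1,\dots,x_n)$.

\subsection{The holonomy}
Let $J=\partial S\setminus\{p\}$. This is an open interval, which we order from left to right. Since $J$ is contractible, it can serve as the base point of the fundamental group $\pi$ of $S$. Thus every path with both ends in $J$ defines an element of $\pi$. Fix a lift $\tilde J$ of $J$ to the universal cover $\tilde S$, with left end $P_1$ and right end $P_2$. The lift of $\gamma\in\pi$ that starts on $\tilde J$ ends on $\gamma\tilde J$.

We use the standard description of arcs by determinants and of loops by traces, which holds for any number of marked points.

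\begin{prop}[\cite{FG,MW}]\label{prop matrix}
There are a homomorphism $\rho\colon\pi\to\SL_2(\calf)$ and vectors $v_P\in\calf^2$, indexed by the marked points $P$ of $\tilde S$, with the following properties.
\begin{enumerate}
\item[(a)] $v_{\gamma P}=\pm\rho(\gamma)v_P$ for all $\gamma\in\pi$.
\item[(b)] If an arc $c$ lifts to a curve from $P$ to $Q$, then $\det(v_P,v_Q)=\pm x_c$. If the boundary segment does, then $\det(v_P,v_Q)=\pm1$.
\item[(c)] If a bracelet $c$ is freely homotopic to $\gamma\in\pi$, then $\tr\rho(\gamma)=\pm x_c$.
\end{enumerate}
\end{prop}

This is the case $\by=1$ of the matrix formula of \cite[Sections 4--5]{MW}, in the following translation. There, a path is broken into elementary steps and is assigned a product of matrices, which up to sign depends only on its homotopy class. Up to sign, an arc gives the upper right entry of the product and a loop gives its trace. Steps around a marked point fix the basis vector $e_2$, and $v_P$ is the transport of $e_2$ from $P$ to the base point. The upper right entry of a matrix $N$ is $\det(Ne_2,e_2)$. Finally, the holonomy lifts from $\mathrm{PSL}_2$ to $\SL_2$ because $\pi$ is free. The signs will play no role.

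By (b) we have $\det(v_{P_1},v_{P_2})=\pm1$. After changing a sign and the basis of $\calf^2$, we may assume that $v_{P_1}=e_1$ and $v_{P_2}=e_2$. Then (a) gives
\begin{equation}\label{eq entries}
\rho(\gamma)=
\begin{pmatrix}
\pm\det(v_{P_2},v_{\gamma P_1})&\pm\det(v_{P_2},v_{\gamma P_2})\\[2pt]
\pm\det(v_{P_1},v_{\gamma P_1})&\pm\det(v_{P_1},v_{\gamma P_2})
\end{pmatrix}.
\end{equation}

\subsection{Three entries}
A \emph{chord} is an oriented embedded path $\gamma$ in $S$ which meets $\partial S$ only in its starting point $s(\gamma)$ and its end point $t(\gamma)$, these being distinct points of $J$. It is \emph{increasing} if $s(\gamma)<t(\gamma)$, and \emph{decreasing} otherwise. We use the same letter for a chord and for its class in $\pi$.

\begin{lem}\label{lem three}
Let $\gamma$ be a chord and $N=\rho(\gamma)$. Then $N_{12},N_{21}\in\cala$. Moreover, $N_{22}\in\cala$ if $\gamma$ is increasing, and $N_{11}\in\cala$ if $\gamma$ is decreasing.
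\end{lem}

\begin{proof}
Each entry in \eqref{eq entries} is the determinant of a curve obtained from $\gamma$ by sliding both ends along $J$ into $p$. The directions are as follows.
\[
\begin{array}{c|cccc}
 &N_{21}&N_{12}&N_{22}&N_{11}\\ \hline
s(\gamma)&\text{left}&\text{right}&\text{left}&\text{right}\\
t(\gamma)&\text{left}&\text{right}&\text{right}&\text{left}
\end{array}
\]
In the cases listed in the lemma, neither end has to pass the other, so the resulting curve has no self-crossing. It is therefore an arc, homotopic to the boundary segment, or contractible. Up to sign, the entry is accordingly a cluster variable, $1$ or $0$.
\end{proof}

\subsection{The fourth entry}
Call a pair $(\alpha,\beta)$ of disjoint chords \emph{linked} if
\[
s(\alpha)<t(\beta)<t(\alpha)<s(\beta).
\]

\begin{lem}\label{lem linked}
Let $(\alpha,\beta)$ be linked. Then $\beta\alpha$ is represented by a decreasing chord, and $\alpha\beta$ is represented by an increasing chord $\gamma$ such that $(\gamma,\beta)$ is linked.
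\end{lem}

\begin{proof}
Follow $\beta$ almost to its end, run alongside $J$ from $t(\beta)$ towards $s(\alpha)$, and then run alongside $\alpha$. No end of $\alpha$ or $\beta$ lies between $s(\alpha)$ and $t(\beta)$, so this path is a chord. It represents $\beta\alpha$, starts at $s(\beta)$ and ends next to $t(\alpha)$. Hence it is decreasing.

Likewise, follow $\alpha$, run alongside $J$ from $t(\alpha)$ towards $s(\beta)$, and then run alongside $\beta$. This gives a chord $\gamma$ which represents $\alpha\beta$ and is disjoint from $\beta$. It follows the side of $\beta$ that faces left at $s(\beta)$. As $S$ is orientable, this side faces right at $t(\beta)$. Therefore $s(\gamma)=s(\alpha)<t(\beta)<t(\gamma)<s(\beta)$.
\end{proof}

\begin{prop}\label{prop holonomy}
We have $\rho(\pi)\subset\SL_2(\cala)$.
\end{prop}

\begin{proof}
Let $G$ be the subgroup $\rho^{-1}(\SL_2(\cala))$ of $\pi$. Let $(\alpha,\beta)$ be linked, and put $K=\rho(\alpha)$ and $N=\rho(\beta)$. Since $\alpha\beta$ is represented by an increasing chord, Lemma~\ref{lem three} shows that all entries of $KN$ lie in $\cala$, except possibly
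\[
(KN)_{11}=(NK)_{11}+K_{12}N_{21}-N_{12}K_{21}.
\]
By the same lemma, $(NK)_{11}\in\cala$ because $\beta\alpha$ is represented by a decreasing chord, and the off-diagonal entries of $K$ and $N$ lie in $\cala$. Hence $\alpha\beta\in G$. Applying this to the linked pair $(\alpha\beta,\beta)$ gives $\alpha\beta^2\in G$. Thus $\alpha,\beta\in G$.

It remains to observe that linked pairs generate $\pi$. Present $S$ as a $(4g+1)$-gon with one side $J$, the other sides being glued according to the word $\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}$. Join $J$ to the midpoints of these $4g$ sides by disjoint segments. The segments glue to $2g$ chords, which are the generators of $\pi$ dual to the sides. Suitably oriented, the two chords dual to $a_i$ and $b_i$ form a linked pair.
\end{proof}

By Proposition~\ref{prop matrix}(c), each $x_c$ in Lemma~\ref{lem trivial} is, up to sign, the trace of a matrix in $\rho(\pi)$. So Lemma~\ref{lem trivial} follows from Proposition~\ref{prop holonomy}. \qed

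\subsection{An example in genus 1}\label{sect example}
This example is only an illustration. For $g=1$, let the pentagon have vertices $Q_0,\dots,Q_4$, with $J=Q_0Q_4$. Take the arcs $Q_0Q_1=Q_3Q_2$, $Q_1Q_2=Q_4Q_3$, $Q_0Q_2$ and $Q_2Q_4$, with variables $x_1,\dots,x_4$. One or two mutations give the cluster variables
\[
x_3'=\frac{x_2+x_1x_4}{x_3},\quad x_4'=\frac{x_1+x_2x_3}{x_4},\quad
U=\frac{x_4+x_2x_3'}{x_1},\quad V=\frac{x_3+x_1x_4'}{x_2}.
\]
For the linked pair dual to the sides we have, up to sign,
\[
K=\begin{pmatrix}*&U\\-x_4'&x_2\end{pmatrix},\qquad
N=\begin{pmatrix}x_1&-x_3'\\V&*\end{pmatrix},
\]
where the entries $*$ are fixed by $\det K=\det N=1$. Then $(KN)_{22}=-x_4$ and $(NK)_{11}=-x_3$, and \eqref{eq key} gives
\[
\tr(KN)=UV-x_3'x_4'-x_3-x_4=\frac{x_1^2+x_2^2+x_3x_4}{x_1x_2}.
\]
After $x_3'x_4'$ is expanded by an exchange relation, this is the formula for $U_1U_2$ in \cite[Section 3.1]{CLS} at $\by=1$.

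\section{Proof of Lemma \ref{lem coeff}}\label{sect coeff}

We restore the coefficients with the grading of \cite[Section 6]{FZ4} on $\ZZ[\bx^{\pm1},\by^{\pm1}]$, given by $\deg(\bx^u\by^e)=u-Be$. If $f$ is homogeneous of degree $d$, then its monomials have the form $\bx^{d+Be}\by^e$. This has two consequences.
\begin{enumerate}
\item[(i)] All exponents occurring in $f|_{\by=1}$ lie in the coset $d+B\ZZ^n$.
\item[(ii)] If $f|_{\by=1}=0$, then $f=0$, because $B$ is injective.
\end{enumerate}

Let $c$ be a bracelet. By Lemma~\ref{lem trivial},
\[
X_c|_{\by=1}=\sum_k a_k\,m_k|_{\by=1},
\]
where $a_k\in\ZZ$ and each $m_k$ is a product of polynomials $X_\gamma$ of arcs. By Proposition~\ref{prop known}(b), $X_c$ and the $m_k$ are homogeneous. By (i), the equation remains true if we discard all $k$ with $\deg m_k\notin\deg X_c+B\ZZ^n$. For each remaining $k$, choose $w_k\in\ZZ^n$ such that $\by^{w_k}m_k$ has the same degree as $X_c$. Then (ii) gives
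\[
X_c=\sum_k a_k\,\by^{w_k}m_k .
\]
Now put $\by=\eta$. Up to factors in $\PP$, this turns $X_c$ into $x_c$ and each $m_k$ into a product of cluster variables. Hence $x_c\in\cala$. \qed

\section{The upper cluster algebra}\label{sect upper}

The coefficients are again trivial. Following Beyer and Muller \cite{BM}, we show that every maximal ideal of $\cala$ avoids some cluster. They prove this for surfaces with an odd number of marked points, and the pentagon move below is adapted from their paper. They describe $\cala$ as a localized skein algebra, which for one marked point presupposes that loops lie in $\cala$. Here Proposition~\ref{prop holonomy} takes the place of that description.

\begin{proof}[Proof of Theorem \ref{thm upper}]
The Laurent phenomenon gives $\cala\subset\calu$. Suppose that $u\in\calu\setminus\cala$. The ideal $\{a\in\cala\mid au\in\cala\}$ contains a monomial in each cluster, and it lies in a maximal ideal $\mm$. Call an arc \emph{null} if its variable lies in $\mm$. Then every triangulation contains a null arc. Choose a triangulation $T$ with as few null arcs as possible.

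By Proposition~\ref{prop holonomy}, each $v_P$ is, up to sign, the first column of a matrix in $\SL_2(\cala)$. It therefore defines a point of the projective line over $\cala/\mm$, which we call the \emph{colour} of $P$. An arc is null exactly when the ends of a lift have the same colour, and the ends of a lift of the boundary segment have different colours. In particular, each triangle has $0$, $1$ or $3$ null sides.

Suppose that some triangle of $T$ has three null sides. The triangle at the boundary does not, so by connectedness some triangle with three null sides is adjacent to a triangle with just one. Flipping their common side produces an arc that is not null, contrary to the choice of $T$.

Thus every triangle has at most one null side, and the null arcs pair up triangles into quadrilaterals. In a lift of such a quadrilateral the colours are $a,b,a,b$ with $a\ne b$, since otherwise a flip would remove the null diagonal. The number of triangles is $4g-1$, which is odd, so some triangle has no null side. By connectedness, such a triangle is adjacent to one of the quadrilaterals. Together they form a pentagon whose fifth vertex has a colour different from $a$ and $b$. Neither diagonal at this vertex is null. Triangulating the pentagon by these two diagonals lowers the number of null arcs, a contradiction.
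\end{proof}

\begin{thebibliography}{MSW2}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[BM]{BM} J. Beyer and G. Muller, \emph{Deep points of cluster algebras}, arXiv:2403.15589.

\bibitem[CLS]{CLS} I. Canakci, K. Lee and R. Schiffler, \emph{On cluster algebras from unpunctured surfaces with one marked point}, Proc. Amer. Math. Soc. Ser. B \textbf{2} (2015), 35--49; arXiv:1407.5060.

\bibitem[CT]{CT} I. Canakci and P. Tumarkin, \emph{Bases for cluster algebras from orbifolds with one marked point}, arXiv:1711.00446.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

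\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no. 1223.

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ4]{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. \textbf{127} (2005), 291--311.

\bibitem[IOS]{IOS} T. Ishibashi, H. Oya and L. Shen, \emph{$\mathcal{A}=\mathcal{U}$ for cluster algebras from moduli spaces of $G$-local systems}, arXiv:2202.03168.

\bibitem[Mu]{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), 2241--2308.

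\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. \textbf{149} (2013), 217--263; arXiv:1110.4364.

\bibitem[MW]{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, Int. Math. Res. Not. IMRN (2013), no. 13, 2891--2944; arXiv:1108.3382.

\end{thebibliography}

\end{document}
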